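# Orbit equivalence superrigidity with prescribed associated flow for all higher rank lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaes and Verjans proved that skew products of a type III₁ action with an ergodic flow are orbit equivalence superrigid, assuming among other things that the Maharam extension is cocycle superrigid. We generalize their criterion and prove an unconditional, sharp theorem. For an irreducible lattice Γ in a centre-free semisimple Lie group G without compact factors, the skew products over Γ ↷ G/Q are superrigid if and only if the proper parabolic subgroup Q is not minimal. The main step is a new cocycle superrigidity theorem. It covers SL₃(ℤ) ↷ ℝ³ and SL₄(ℤ) ↷ ℝ⁴, and so answers a question of Popa and Vaes for countable target groups.

## 1. Introduction

Actions are nonsingular actions on standard measure spaces, and null sets are ignored. An action is *cocycle superrigid* if every measurable cocycle with values in a countable group is cohomologous to a homomorphism. An ergodic action of Γ is *not induced* if and only if every equivariant measurable map to a countable Γ-set is constant [VV, Lemma 2.1].

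A free ergodic action $\Gamma\curvearrowright X$ is *OE superrigid* if every free ergodic action $\Lambda\curvearrowright W$ stably orbit equivalent to it has the following form. It is induced from an action $\Lambda_0\curvearrowright W_0$, some normal subgroup $\Sigma\lhd\Lambda_0$ has a fundamental domain in $W_0$, and $\Lambda_0/\Sigma\curvearrowright W_0/\Sigma$ is conjugate to $\Gamma\curvearrowright X$. This is property (v2) of [VV]. For the simple type III₀ actions considered there, one cannot require Σ to be trivial [VV, Theorem C].

Let ω be the logarithm of the Radon–Nikodym cocycle of $\Gamma\curvearrowright X$. For an ergodic flow α on $Y$, write $X_\alpha=X\times Y$ with the action
$$g(x,y)=(gx,\alpha_{\omega(g,x)}y).$$
The translation flow on ℝ gives the Maharam extension. If $X$ has type III₁, then $X_\alpha$ is ergodic and its associated flow is the adjoint flow $\hat\alpha$. The operation $\alpha\mapsto\hat\alpha$ is an involution on isomorphism classes [VV, §3], so every ergodic flow occurs in this way.

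### Previous results

The strongest earlier results I know are the following.

* **Vaes–Verjans** [VV, Theorem A] proved that $\Gamma\curvearrowright X_\alpha$ is OE superrigid for all α under the hypotheses of Theorem 2 below with $\Pi=\{e\}$. Their geometric examples are actions on $S^{n-1}$ with $n$ odd. The acting groups are lattices in $\mathrm{SL}_n(\mathbb R)$ with $n\ge5$, and elementary groups $E(n,\mathcal A)$ with $n\ge3$, where $\mathcal A\subset\mathbb R$ is a finitely generated ring containing an algebraic number outside ℤ.
* **Popa–Vaes** [PV, Theorems 1.3 and 1.6] proved cocycle superrigidity for lattices of $\mathrm{SL}_n(\mathbb R)$ acting on $M_{n,k}(\mathbb R)$ when $n\ge4k+1$, for the larger target class $\mathcal U_{\rm fin}$. They deduced OE superrigidity on flag manifolds whose largest proper subspace has such a dimension $k$. They left $\mathbb R^3$ and $\mathbb R^4$ open [PV, §5.1].
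* **Ioana** [Io] and **Drimbe–Vaes** [DV, Theorem C] proved cocycle superrigidity, up to coverings, for certain dense subgroups. These include projections of irreducible lattices along a factor that has property (T) or is itself a product of two noncompact factors.

### New results

**Theorem 1.** Let $G$ be a connected semisimple Lie group with trivial centre and no compact factors. Let $\Gamma<G$ be an irreducible lattice, $Q<G$ a proper parabolic subgroup, and α an ergodic flow.

(a) Let $X=G/Q_*$, where $Q_*$ is any open subgroup of $Q$. Then $\Gamma\curvearrowright X_\alpha$ is free and ergodic, with associated flow $\hat\alpha$. It is OE superrigid if and only if $Q$ is not a minimal parabolic subgroup.

(b) Let $(G_1,\Gamma_1,Q_1,\alpha_1)$ be a second such quadruple, with $Q$ and $Q_1$ both non-minimal. The actions on $(G/Q)_\alpha$ and $(G_1/Q_1)_{\alpha_1}$ are stably orbit equivalent if and only if $\alpha\cong\alpha_1$ and some isomorphism $G\to G_1$ carries Γ onto $\Gamma_1$ and $Q$ onto a conjugate of $Q_1$.

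Thus, if $G$ has real rank at least two, *every* irreducible lattice in $G$ has OE superrigid actions with *every* associated flow. The theorem covers $\mathrm{SL}_3(\mathbb Z)\curvearrowright S^2$, the actions of $\mathrm{PSL}_n(\mathbb Z)$ on all Grassmannians for $n\ge3$, and $\mathrm{PSL}_2(\mathbb Z[\sqrt2])\curvearrowright\mathbb P^1(\mathbb R)$.

The proof has two ingredients. The first contains [VV, Theorem A] as the case $\Pi=\{e\}$.

**Theorem 2.** Let $\Gamma'\curvearrowright X'$ be a free ergodic type III₁ action of a finitely generated group. Suppose that its Maharam extension $M'$ is cocycle superrigid and not induced. Let $\Pi\lhd\Gamma'$ have a fundamental domain in $X'$. Assume that $\Gamma'/\Pi$ has trivial centre, and that Π contains every normal subgroup of $\Gamma'$ with a fundamental domain in $M'$. Then $\Gamma'/\Pi\curvearrowright(X'/\Pi)_\alpha$ is OE superrigid for every ergodic flow α.

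The second ingredient is the main new input.

**Theorem 3.** Let $G$ be a connected, simply connected semisimple Lie group without compact factors. Let Γ be the preimage of an irreducible lattice in $G/Z_1$, where $Z_1$ has finite index in the centre of $G$. Let $\mathfrak q=\mathfrak l\ltimes\mathfrak u$ be a Levi decomposition of a proper parabolic subalgebra, and let $\mathfrak s$ be a noncompact simple ideal of $\mathfrak l$. If $H<G$ is closed and connected and
$$\mathfrak s+\mathfrak u\subset\mathfrak h\subset\mathfrak q,$$
then $\Gamma\curvearrowright G/H$ is ergodic, not induced, and cocycle superrigid.

**Corollary 4.** Let $n\ge3$.

(a) For every lattice $\Gamma<\mathrm{SL}_n(\mathbb R)$ and $1\le k\le n-2$, the action $\Gamma\curvearrowright M_{n,k}(\mathbb R)$ is cocycle superrigid.

(b) Let $\mathcal A\subset\mathbb R$ be any finitely generated unital subring and α any ergodic flow. The action on $\mathbb P^{n-1}(\mathbb R)_\alpha$ of the image of $E(n,\mathcal A)$ in $\mathrm{PSL}_n(\mathbb R)$ is OE superrigid. For odd $n$, so is $E(n,\mathcal A)\curvearrowright(S^{n-1})_\alpha$.

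Part (b) removes the arithmetic hypothesis from the superrigidity statement in [VV, Corollary B], and its projective form removes the parity restriction. All targets here are countable: the $\mathcal U_{\rm fin}$ version of the Popa–Vaes question is not settled.

To prove Theorem 3 we extend cocycles over $H\curvearrowright\Gamma\backslash G$ to all of $G$. The extension to the parabolic subgroup uses local rigidity arguments in the tradition of [Po, Fu, Io, GIT, DV]. The extension to the opposite unipotent radical uses stable holonomies, familiar for Hölder cocycles from Livšic theory. The new point is Proposition 3.2, which makes these holonomies converge for merely measurable cocycles. The final gluing is modelled on the presentation of a semisimple group by its root subgroups.

## 2. Setup

In Sections 2–4 we keep the notation of Theorem 3. Write $Q,L,U,S$ for the connected subgroups with Lie algebras $\mathfrak q,\mathfrak l,\mathfrak u,\mathfrak s$, and $U^-$ for the opposite unipotent radical. Since $\mathfrak q$ is proper and non-minimal, $G$ has real rank at least two. Choose a one-parameter subgroup $(a_t)$ in the split centre of $L$ such that
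$$\theta_t(u):=a_tua_{-t}\longrightarrow e\qquad(t\to+\infty),$$
uniformly on compact subsets of $U^-$.

Let $G$ act on the probability space $(\Omega,\mu)=\Gamma\backslash G$ by $g\cdot\Gamma x=\Gamma xg^{-1}$. We use three known facts.

**(E)** Every subgroup of $G$ with unbounded image under Ad acts ergodically on Ω. This is Moore's theorem [Zi, §2.2].

**(SG)** There are a finite set $K\subset S$ and $C>0$ such that
$$\Big\|\phi-\int\phi\,d\mu\Big\|_2^2\le C\max_{k\in K}\|\phi\circ k-\phi\|_2^2\qquad(\phi\in L^2(\Omega)).$$
Indeed, Ω has strong spectral gap; see the introduction of [KS]. So some tensor power of $L^2_0(\Omega)$ is weakly contained in the regular representation of $G/Z_1$ [CHH]. A discrete nonabelian free subgroup of the image of $S$ therefore has no almost invariant vectors in $L^2_0(\Omega)$.

**(T)** Suppose that $S$ acts on a simply connected nilpotent Lie group $V$, with no nonzero fixed vector in $V/[V,V]$. Then $(S\ltimes V,V)$ has relative property (T) [CMS, Corollary 1.4]. Consequently, normalized continuous positive definite functions on $S\ltimes V$ that converge to $1$ uniformly on compact sets converge uniformly on $V$.

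### Cocycles as lifts

Fix a countable group Λ. Let $\mathcal M$ be the group of measurable maps $\Omega\to\Lambda$. Put
$$\operatorname{supp}f=\{x:f(x)\ne e\},\qquad |f|=\mu(\operatorname{supp}f).$$
Then $|f^{-1}f'|$ is a complete bi-invariant metric on $\mathcal M$, and $G$ acts continuously on $\mathcal M$. Form the topological group $\mathcal E=G\ltimes\mathcal M$, with product
$$(gf)(g'f')=gg'\,(f\circ g')f'$$
and projection $p:\mathcal E\to G$. We regard $G$ and $\mathcal M$ as subgroups of $\mathcal E$. We have
$$\operatorname{supp}(\zeta f\zeta^{-1})=p(\zeta)\operatorname{supp}f\qquad(\zeta\in\mathcal E).\tag{1}$$
Hence the metric $d(\zeta,\zeta')=|\zeta^{-1}\zeta'|$ on the fibres of $p$ is invariant under left and right multiplication by $\mathcal E$.

A *lift* of a closed subgroup $R<G$ is a continuous homomorphism $s:R\to\mathcal E$ with $p\circ s=\mathrm{id}$. Writing $s(g)=gc_g$, this says that $c$ is a cocycle for $R\curvearrowright\Omega$. A *local lift* is a continuous section that is defined and multiplicative near $e$. By the monodromy principle, a local lift of a connected simply connected group agrees near $e$ with a unique lift.

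Say that $\beta\in\mathcal E$ *contracts* ζ if $\beta^n\zeta\beta^{-n}\to e$.

**Lemma 2.1.**

(a) Suppose that $f\in\mathcal M$ commutes with a subgroup of $\mathcal E$ whose image in $G$ is ergodic on Ω. If $|f|<1$, then $f=e$.

(b) If β contracts both ζ and $\zeta'$, and $p(\zeta)=p(\zeta')$, then $\zeta=\zeta'$.

*Proof.* In (a), the support of $f$ is invariant by (1). In (b), $|\zeta^{-1}\zeta'|=|\beta^n\zeta^{-1}\zeta'\beta^{-n}|\to0$. ∎

## 3. The extension theorem

**Theorem 3.1.** Every lift $s$ of $H$ extends to a lift of $G$.

### Step 1. A local lift of Q

The group $SU\subset H$ is normal in $Q$. For $q\in Q$, define a lift of $SU$ by
$$s_q(h)=q\,s(q^{-1}hq)\,q^{-1}.$$
As $q\to e$, we have $d(s(h),s_q(h))\to0$ uniformly on compact sets.

Write $s(h)=hc_h$ and $s_q(h)=hc^q_h$. The group $SU$ acts on $\Omega\times\Lambda$, preserving the measure, by
$$h(x,\lambda)=\big(hx,\ c_h(x)\,\lambda\,c_h^q(x)^{-1}\big).\tag{2}$$
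The matrix coefficient of the unit vector $1_{\Omega\times\{e\}}$ is $1-d(s(h),s_q(h))$.

We claim that there is a nontrivial closed connected subgroup $V\subset U$, normal in $Q$, such that
$$\epsilon(q):=\sup_{v\in V}d(s(v),s_q(v))\longrightarrow0\qquad(q\to e).\tag{3}$$

*Case $[\mathfrak s,\mathfrak u]\ne0$.* Let $\mathfrak v$ be the subalgebra generated by $[\mathfrak s,\mathfrak u]$, and put $V=\exp\mathfrak v$. We have $\mathfrak u=\mathfrak u^S\oplus[\mathfrak s,\mathfrak u]$, and both $\mathfrak l$ and $\mathfrak u^S$ normalize $[\mathfrak s,\mathfrak u]$. So $\mathfrak v$ is an ideal of $\mathfrak q$. As an $S$-module, $\mathfrak v/[\mathfrak v,\mathfrak v]$ is a quotient of $[\mathfrak s,\mathfrak u]$, so it has no nonzero fixed vector. Now (T) gives (3).

*Case $[\mathfrak s,\mathfrak u]=0$.* Take $V=U$. Put $f_v=s(v)^{-1}s_q(v)$ and $\eta=\max_{k\in K}d(s(k),s_q(k))$. For $k\in K$,
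$$s(k)f_vs_q(k)^{-1}=s(v)^{-1}\,s(k)s_q(k)^{-1}\,s_q(v).$$
Thus $d(s(k)f_vs(k)^{-1},f_v)\le2\eta$. By (1) and (SG), applied to the indicator of $\operatorname{supp}f_v$,
$$|f_v|(1-|f_v|)\le2C\eta.$$
If $2C\eta<1/4$, connectedness of $V$ forces $|f_v|<1/2$ for all $v$. Hence $|f_v|\le4C\eta$, which proves (3).

Now take $q$ with $\epsilon(q)<1/2$. Let ψ be the vector of least norm in the closed convex hull of the $V$-orbit of $1_{\Omega\times\{e\}}$ under (2). It is $V$-invariant and nonnegative, and
$$\sum_\lambda\psi(x,\lambda)\le1,\qquad\int\psi(x,e)\,d\mu(x)\ge1-\epsilon(q).$$
The invariant set $\{\psi>1/2\}$ meets each fibre $\{x\}\times\Lambda$ at most once. It contains $(x,e)$ for all $x$ outside a set of measure at most $2\epsilon(q)$. By (E), it is the graph of some $f\in\mathcal M$, and $|f|\le2\epsilon(q)$. Invariance of the graph says that $fs_q(v)=s(v)f$.

Put $\hat q=fq$. Then $\hat q\to e$ as $q\to e$, and
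$$\hat q\,s(v)\,\hat q^{-1}=s(qvq^{-1})\qquad(v\in V).$$
For $q,q'$ near $e$, the element $(\widehat{qq'})^{-1}\hat q\,\widehat{q'}\in\mathcal M$ is small and commutes with $s(V)$. It is trivial by Lemma 2.1(a). The same argument gives $\hat h=s(h)$ for $h\in H$ near $e$. So $q\mapsto\hat q$ is a local lift of $Q$ that agrees with $s$ near $e$.

In particular we obtain a lift $(\hat a_t)$ of $(a_t)$. It commutes with $s(S)$ near the identity, and hence everywhere. Write $\hat a_t=a_tF_t$ with $F_t\in\mathcal M$.

### Step 2. A lift of the opposite unipotent radical

**Proposition 3.2.** Put $\ell_t(u)=\mu\{x:F_t(ux)\ne F_t(x)\}$. Then
$$\sup_{t\ge0}\ell_t(u)\longrightarrow0\qquad\text{as }u\to e\text{ in }U^-.$$

*Proof.* Fix an absolutely continuous probability measure ν on $U^-$, and put
$$D(t,r)=\int\ell_t(\theta_r(u))\,d\nu(u).$$
Each $\ell_t$ is continuous, symmetric and subadditive. Integrating the inequality $\ell_t(\theta_r(w))\le\ell_t(\theta_r(wu))+\ell_t(\theta_r(u))$ gives
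$$\ell_t(\theta_r(w))\le2D(t,r)+\|w\nu-\nu\|.$$
The last term tends to $0$ as $w\to e$. It therefore suffices to find, for each $\varepsilon\in(0,1/2)$, some $r$ with $\sup_{t\ge0}D(t,r)\le\varepsilon$.

Suppose that this fails for some ε. Choose $t_j\ge0$ with $D(t_j,j)>\varepsilon$. The function $D(t_j,\cdot)$ is continuous and tends to $0$ at $+\infty$. So there is $r_j\ge j$ with $D(t_j,r_j)=\varepsilon$. Write
$$u^{(j)}=\theta_{r_j}(u),\qquad\xi_j(x)=1_{\{F_{t_j}(x)\}}\in\ell^2(\Lambda),$$
$$\chi_j(u,x)=\langle\xi_j(u^{(j)}x),\xi_j(x)\rangle,\qquad\varphi_j(u)=\int\chi_j(u,x)\,d\mu(x).$$
The $\varphi_j$ are positive definite functions on $U^-$ with values in $[0,1]$, and
$$\int\varphi_j\,d\nu=1-\varepsilon.\tag{4}$$

*(i) Approximate equivariance.* Let $l\in S\cup\{a_1\}$. It has a preimage $lc_l\in\mathcal E$ that commutes with every $\hat a_t$. This means that
$$F_t(lx)=c_l(a_tx)F_t(x)c_l(x)^{-1}.$$
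Also $(lul^{-1})^{(j)}=lu^{(j)}l^{-1}$. Hence $\chi_j(lul^{-1},lx)=\chi_j(u,x)$ whenever
$$c_l(\theta_{r_j}(u)x)=c_l(x)\quad\text{and}\quad c_l(\theta_{r_j+t_j}(u)a_{t_j}x)=c_l(a_{t_j}x).$$
The function $c_l$ is fixed, $a_{t_j}$ preserves μ, and both $\theta_{r_j}(u)$ and $\theta_{r_j+t_j}(u)$ tend to $e$. Therefore, for every $u\in U^-$,
$$\int|\chi_j(lul^{-1},lx)-\chi_j(u,x)|\,d\mu(x)\longrightarrow0.\tag{5}$$

*(ii) The weak limit is constant.* Pass to a subsequence such that $\varphi_j\to\varphi$ weak* in $L^\infty(U^-)$. The limit is of positive type, so it has a continuous representative [Fo, §3.3]. By (5) with $l=a_1$ and dominated convergence, $\varphi\circ\theta_1=\varphi$. Since $\theta_n(u)\to e$, continuity implies that φ is constant. By (4), $\varphi=1-\varepsilon$.

*(iii) All averages agree.* For an absolutely continuous probability measure β on $U^-$, define
$$P_j^\beta(x)=\int\xi_j(u^{(j)}x)\,d\beta(u).$$
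This is a probability vector on Λ. For two such measures, the law of $u'u^{-1}$ under $\beta\times\beta'$ is absolutely continuous. So, by (ii), in $L^2(\Omega,\ell^2\Lambda)$ we have
$$\langle P_j^\beta,P_j^{\beta'}\rangle=\iint\varphi_j(u'u^{-1})\,d\beta(u)\,d\beta'(u')\longrightarrow1-\varepsilon.$$
Expanding the square gives
$$\|P_j^\beta-P_j^{\beta'}\|_2\longrightarrow0.\tag{6}$$

*(iv) Spectral gap.* Put
$$m_j^\beta(x)=\langle P_j^\beta(x),\xi_j(x)\rangle=\int\chi_j(u,x)\,d\beta(u).$$
For $k\in K$, let $\nu^k$ be the image of ν under $u\mapsto kuk^{-1}$. By (5), $m_j^{\nu^k}\circ k-m_j^\nu\to0$ in $L^1$, and hence in $L^2$ by boundedness. By (6), $m_j^{\nu^k}-m_j^\nu\to0$ in $L^2$. Thus $m_j^\nu$ is asymptotically $K$-invariant. By (SG) and (4),
$$m_j^\nu\longrightarrow1-\varepsilon\quad\text{in }L^2(\Omega).\tag{7}$$

*(v) Contradiction.* Fix $w\in U^-$. We have $P_j^\nu(w^{(j)}x)=P_j^{\nu w}(x)$, where $\nu w$ is the right translate of ν. By (6) and (7), both
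$$\langle P_j^\nu(x),\xi_j(x)\rangle\qquad\text{and}\qquad\langle P_j^\nu(x),\xi_j(w^{(j)}x)\rangle$$
converge in measure to $1-\varepsilon>1/2$. A probability vector has at most one entry larger than $1/2$. So $\xi_j(w^{(j)}x)=\xi_j(x)$ with probability tending to $1$. Thus $\varphi_j(w)\to1$ for every $w$, contradicting (4). ∎

For $u\in U^-$, set
$$u_t=\hat a_{-t}\,\theta_t(u)\,\hat a_t=F_t^{-1}uF_t\in p^{-1}(u).$$
Then $d(u_t,u)=\ell_t(u)$ and
$$u_{t+t'}=\hat a_{-t}\,(\theta_t(u))_{t'}\,\hat a_t.\tag{8}$$
Hence $d(u_{t+t'},u_t)=\ell_{t'}(\theta_t(u))$. By Proposition 3.2, this tends to $0$ as $t\to\infty$, uniformly for $t'\ge0$ and $u$ in compact sets. Therefore $\hat u=\lim_{t\to\infty}u_t$ exists and defines a lift of $U^-$.

Letting $t'\to\infty$ in (8) gives $\hat a_t\hat u\hat a_{-t}=\widehat{\theta_t(u)}$. So $\hat a_1$ contracts $\hat u$. For $l\in L$ near $e$, the element $\hat l$ commutes with $\hat a_1$. Lemma 2.1(b) then gives
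$$\hat l\,\hat u\,\hat l^{-1}=\widehat{lul^{-1}}.$$
We now have local lifts of $Q$ and of $Q^-=U^-L$ that agree on $L$. We denote both by a hat.

### Step 3. Gluing

Choose a maximal ℝ-split abelian subalgebra $\mathfrak a\subset\mathfrak l$ and a system of positive restricted roots such that
$$\mathfrak g=\mathfrak n^-\oplus\mathfrak g_0\oplus\mathfrak n^+,\qquad\mathfrak g_0+\mathfrak n^+\subset\mathfrak q.$$
Here $\mathfrak g_0\subset\mathfrak l$ is the centralizer of $\mathfrak a$. Let $A,N^\pm,G_0$ be the corresponding connected subgroups. The local lifts give lifts of the simply connected groups $AN^+\subset Q$ and $AN^-\subset Q^-$, which agree on $A$.

Define a continuous section of $p$ near $e\in G$ by
$$\tau(n^-g_0n^+)=\widehat{n^-}\,\widehat{g_0}\,\widehat{n^+}.$$
It agrees with the local lift of $Q$, because $\mathfrak q=(\mathfrak n^-\cap\mathfrak l)+\mathfrak g_0+\mathfrak n^+$. We show that τ is multiplicative near $e$.

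Fix a simple root σ. Let $L_\sigma$ be the connected subgroup whose Lie algebra is the sum of $\mathfrak g_0$ and the root spaces of the multiples of σ. Let $R^\pm\subset N^\pm$ correspond to the remaining positive and negative roots. The group $L_\sigma$ normalizes $R^\pm$, and $R^-L_\sigma R^+$ gives coordinates near $e$. In these coordinates,
$$\tau(r^-lr^+)=\widehat{r^-}\,\tau(l)\,\widehat{r^+}.\tag{9}$$

Since the rank is at least two, there is $b\in A\setminus\{e\}$ such that σ vanishes on $\log b$ and every other simple root is positive on $\log b$. For $l\in L_\sigma$ near $e$, all three factors in the definition of $\tau(l)$ commute with $\hat b$. This has two consequences.

* For $l,l'\in L_\sigma$ near $e$, the small element $\tau(ll')^{-1}\tau(l)\tau(l')\in\mathcal M$ commutes with $\hat b$. It is trivial by (E) and Lemma 2.1(a).
* The element $\hat b$ contracts $\hat r$ for every $r\in R^-$. By Lemma 2.1(b), $\tau(l)\hat r\tau(l)^{-1}=\widehat{lrl^{-1}}$.

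Together with (9), these give a neighbourhood $O$ of $e$ such that
$$\tau(lg)=\tau(l)\tau(g)\qquad(g\in O,\ l\in L_\sigma\cap O)\tag{10}$$
for every simple root σ.

Choose a connected open neighbourhood $O'$ of $e$ with $O'O'\subset O$. The Lie algebras of the $L_\sigma$ generate $\mathfrak g$. By Chow's accessibility theorem, each $h\in O'$ is a product $l_m\cdots l_1$ with $l_i\in L_{\sigma_i}\cap O$ and all partial products $l_i\cdots l_1$ in $O'$. For $g\in O'$, repeated use of (10) gives
$$\tau(hg)=\tau(l_m)\cdots\tau(l_1)\tau(g)=\tau(h)\tau(g).$$

So τ is a local lift. As $G$ is simply connected, τ agrees near $e$ with a lift of $G$. This lift agrees with $s$ near $e$, and hence on the connected group $H$. Theorem 3.1 is proved. ∎

## 4. Proof of Theorem 3

**Ergodic and not induced.** Let $I$ be a countable Γ-set. Let $f:G\to I$ be measurable, Γ-equivariant and right $H$-invariant. Put
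$$E_g=\{\Gamma x:f(xg)\ne f(x)\},\qquad\ell(g)=\mu(E_g).$$
The function ℓ is continuous, symmetric and subadditive. For $q\in Q$ the set $E_q$ is $U$-invariant, so $\ell(q)\in\{0,1\}$. Connectedness gives $\ell|_Q=0$. For $u\in U^-$ we then have $\ell(u)=\ell(\theta_t(u))\to0$. Hence ℓ vanishes on $G$ and $f$ is constant. This proves both assertions.

**Cocycle superrigid.** Let $w:\Gamma\times G/H\to\Lambda$ be a cocycle. Since Γ has a fundamental domain in $G$, there is a measurable $\phi:G\to\Lambda$ with
$$w(\gamma,xH)=\phi(\gamma x)\phi(x)^{-1}.$$
For $h\in H$, the function
$$c_h(\Gamma x)=\phi(xh^{-1})^{-1}\phi(x)$$
is well defined, and $h\mapsto hc_h$ is a lift of $H$. By Theorem 3.1 it extends to a lift $g\mapsto gc_g$ of $G$.

Choose a jointly measurable representative of $c$, and put $k(x,y)=c_{y^{-1}x}(\Gamma x)$. Then $k(y,z)k(x,y)=k(x,z)$ for almost every triple. Fix a generic $z$ and put $\kappa(x)=k(x,z)$. We obtain
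$$c_g(\Gamma x)=\kappa(xg^{-1})^{-1}\kappa(x)\qquad\text{for a.e. }x.$$
This holds for almost every $g$, and hence for every $g$ by continuity in measure.

For $\gamma\in\Gamma$, the function $\kappa(\gamma x)\kappa(x)^{-1}$ is therefore right $G$-invariant. It equals a constant $\delta(\gamma)$, and δ is a homomorphism. Comparing the two formulas for $c_h$ shows that $\Phi(x)=\kappa(x)\phi(x)^{-1}$ is right $H$-invariant. Finally,
$$\Phi(\gamma x)\,w(\gamma,xH)\,\Phi(x)^{-1}=\delta(\gamma).\qquad∎$$

Cocycle superrigidity passes to the quotient of the acting group by a normal subgroup that acts trivially. Indeed, if $w$ is pulled back from that quotient, the last formula shows that δ kills the subgroup.

## 5. Proof of Theorem 2

We follow the scheme of [VV, Corollary 5.5] and use the following result.

> **[VV, Theorem 5.3].** Let $\Gamma'\curvearrowright X'$ be a free ergodic type III₁ action of a finitely generated group, whose Maharam extension is cocycle superrigid and not induced. Every cocycle of $\Gamma'\curvearrowright X'_\alpha$ into a countable group Λ is cohomologous to one of the form
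> $$w(g,x,y)=\delta(g)\,\gamma(\omega(g,x),y).\tag{11}$$
> Here $\delta:\Gamma'\to\Lambda$ is a homomorphism, and γ is a cocycle of α with values in the centralizer $B$ of $\delta(\Gamma')$.

Put $\Gamma=\Gamma'/\Pi$, $T'=X'_\alpha$ and $T=T'/\Pi$. Denote the quotient maps by a bar, and let $D\subset T'$ be a fundamental domain for Π. The Radon–Nikodym cocycle of $X'$ is cohomologous to the pullback of that of $X'/\Pi$. Hence $T\cong(X'/\Pi)_\alpha$.

Let $\Lambda\curvearrowright W$ be free, ergodic and stably orbit equivalent to $\Gamma\curvearrowright T$, and hence to $\Gamma'\curvearrowright T'$. By [DV, Lemma 2.2], there is a cocycle $w$ such that the action
$$g(t,\lambda)=(gt,w(g,t)\lambda)$$
of $\Gamma'$ on $T'\times\Lambda$ has a fundamental domain, and $W\cong(T'\times\Lambda)/\Gamma'$ with Λ acting by right translation. We may assume that $w$ has the form (11), with γ strict.

First we show that $\ker\delta\subset\Pi$. Let β be the flow $\beta_r(y,\lambda)=(\alpha_ry,\gamma(r,y)\lambda)$ on $Y\times\Lambda$. The action of $\ker\delta$ on $T'\times\Lambda$ has a fundamental domain. So does its extension to $X'\times\mathbb R\times(Y\times\Lambda)$ given by
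$$g(x,r,z)=(gx,\ r+\omega(g,x),\ \beta_{\omega(g,x)}z).$$
The change of variables $(x,r,z)\mapsto(x,r,\beta_{-r}z)$ turns this into the product of the action on $M'$ with a trivial action. By Fubini, $\ker\delta$ has a fundamental domain in $M'$. Thus $\ker\delta\subset\Pi$.

If $\delta(g)\in B$, then $[g,\Gamma']\subset\ker\delta\subset\Pi$. Since Γ has trivial centre, it follows that $g\in\Pi$. So, with $\Lambda_0=\delta(\Gamma')B$, the formula
$$\rho(\delta(g)b)=\bar g\qquad(g\in\Gamma',\ b\in B)$$
defines a surjective homomorphism $\rho:\Lambda_0\to\Gamma$. Put $\Sigma=\ker\rho$. The cocycle $w$ takes values in $\Lambda_0$, and $\rho(w(g,t))=\bar g$. In particular, $W$ is induced from the $\Lambda_0$-space $W_0=(T'\times\Lambda_0)/\Gamma'$.

Given $(t,\lambda)\in T'\times\Lambda_0$, there is a unique $g\in\Gamma'$ with $\bar g=\rho(\lambda)^{-1}$ and $gt\in D$. The first condition says exactly that $w(g,t)\lambda\in\Sigma$. Therefore $D\times\{e\}$ is a fundamental domain for $\Gamma'\times\Sigma$, and its image is a fundamental domain for $\Sigma\curvearrowright W_0$.

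The map $(t,\lambda)\mapsto\rho(\lambda)^{-1}\bar t$ is $(\Gamma'\times\Sigma)$-invariant and restricts to an isomorphism $D\times\{e\}\to T$. It is ρ-equivariant for the action $\lambda_0(t,\lambda)=(t,\lambda\lambda_0^{-1})$. It thus conjugates $\Lambda_0/\Sigma\curvearrowright W_0/\Sigma$ to $\Gamma\curvearrowright T$. ∎

## 6. Proof of Theorem 1

We return to the notation of Theorem 1 and use these standard facts [Ma, Zi].

* The lattice Γ is finitely generated, has trivial centre, and meets each proper connected normal subgroup of $G$ trivially.
* In real rank at least two, nontrivial normal subgroups of Γ have finite index. Isomorphisms between such lattices extend to the ambient groups.
* For a closed subgroup $J<G$, the action $\Gamma\curvearrowright G/J$ is amenable if and only if $J$ is amenable.

By the first fact, Γ acts faithfully on the connected analytic manifold $X$. Fixed point sets of nontrivial elements are therefore null, and the action is free.

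Put $\Delta(q)=|\det(\operatorname{Ad}q|_{\mathfrak u})|$, where $\mathfrak u$ is the nilradical of $\mathfrak q$. The Maharam extension of $X$ is its bundle of positive densities, namely
$$M=G/J,\qquad J=\ker(\Delta|_{Q_*}).$$
Since $J$ is noncompact, $\Gamma\curvearrowright M$ is ergodic by Moore's theorem. So $X$ has type III₁, and $X_\alpha$ is free and ergodic with associated flow $\hat\alpha$.

**Part (a).** If $Q$ is minimal, it is amenable. Then $\Gamma\curvearrowright X$ and its extension $X_\alpha$ are amenable. By [CFW], the latter is orbit equivalent to a free ℤ-action. As Γ is not cyclic, it is not OE superrigid.

Suppose that $Q$ is not minimal, so that its Levi subalgebra has a noncompact simple ideal $\mathfrak s$. Let $\pi:\tilde G\to G$ be the universal cover, and $\tilde Q$ the identity component of $\pi^{-1}(Q)$. The universal cover of $X$ is $X'=\tilde G/\tilde Q$. Its deck group $\Pi=\pi^{-1}(Q_*)/\tilde Q$ commutes with $\tilde G$. The image of the centre of $\tilde G$ has finite index in Π, so Π is finitely generated and virtually abelian.

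Let $\Gamma_0$ be the image of $\pi^{-1}(\Gamma)$ in $\operatorname{Diff}(X')$, and put $\Gamma'=\Gamma_0\Pi$. This is the group of all diffeomorphisms of $X'$ covering elements of Γ. It is finitely generated, acts essentially freely, and satisfies $\Gamma'/\Pi=\Gamma$.

The Maharam extension of $X'$ is $M'=\tilde G/H$, where $H=\ker(\Delta|_{\tilde Q})$. The group $H$ is connected because $\tilde Q\cong H\rtimes\mathbb R$, and its Lie algebra contains $\mathfrak s+\mathfrak u$. By Theorem 3, $\Gamma_0\curvearrowright M'$ is ergodic, not induced and cocycle superrigid.

The first two properties pass to $\Gamma'$. For the third, normalize a cocycle $w$ of $\Gamma'$ to equal a homomorphism δ on $\Gamma_0$. For $z\in\Pi$ and $g\in\Gamma_0$,
$$w(z,gx)=\delta(g)w(z,x)\delta(g)^{-1}.$$
Since the $\Gamma_0$-action is not induced, $w(z,\cdot)$ is constant. So $w$ is a homomorphism.

Finally, let $\Sigma\lhd\Gamma'$ with $\Sigma\not\subset\Pi$. Then $\Sigma\Pi$ has finite index in $\Gamma'$, so $\Gamma'/\Sigma$ is amenable. If Σ had a fundamental domain in $M'$, the orbit relation of $\Gamma'\curvearrowright M'$ would be amenable. The free action $\Gamma\curvearrowright M'/\Pi=G/J$ would then be amenable too. This is impossible, since the Lie algebra of $J$ contains $\mathfrak s$.

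All hypotheses of Theorem 2 hold, and (a) follows.

**Part (b).** The stated conditions clearly give conjugate actions. For the converse take $X=G/Q$, and consider the factor map
$$M\times Y\to X_\alpha,\qquad(x,r,y)\mapsto(x,\alpha_ry).\tag{12}$$
It is equivariant when Γ acts trivially on the factor $Y$ on the left. The action on $M$ is not induced, since $M$ is a factor of $M'$. By (12), every equivariant map from $X_\alpha$ to a countable Γ-set is invariant, and hence constant. So $X_\alpha$ is not induced. The same holds for the second action.

Suppose that the two actions are stably orbit equivalent. By (a), the first is conjugate to the quotient of the second by some $\Sigma\lhd\Gamma_1$. As $\Gamma_1/\Sigma\cong\Gamma$ is infinite, Σ is trivial. So the actions are conjugate. Their associated flows agree, which gives $\alpha\cong\alpha_1$. Extending the isomorphism of lattices, we may assume that $G=G_1$, $\Gamma=\Gamma_1$, and the conjugacy is Γ-equivariant.

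By (12) and Fubini, there is a Γ-equivariant measurable map $f:G/J\to G/Q_1$. The map $\Gamma x\mapsto x^{-1}f(xJ)$ is $J$-equivariant. It pushes the invariant probability measure on $\Gamma\backslash G$ to a $J$-invariant probability measure on $G/Q_1$.

Embed $G/Q_1$ in $\mathbb P(\bigwedge^{\dim Q_1}\mathfrak g)$. Every orbit of a unipotent one-parameter group in projective space converges. By Poincaré recurrence, each such subgroup of $J$ therefore fixes almost every point for this measure.

Use the root notation of Step 3. The groups $N^+$ and $N^-\cap L$ lie in $J$, and they are generated by finitely many unipotent one-parameter subgroups. Hence some conjugate $Q_2$ of $Q_1$ contains both. By the Bruhat decomposition, a parabolic subgroup containing $N^+$ contains the minimal parabolic subgroup normalizing $N^+$. Thus $\mathfrak q\subset\mathfrak q_2$. By symmetry the dimensions agree, so $Q=Q_2$. ∎

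## 7. Proof of Corollary 4

**Part (a).** The matrices of rank $k$ form a homogeneous space of $\mathrm{SL}_n(\mathbb R)$ with stabilizer $\mathrm{SL}_{n-k}(\mathbb R)\ltimes M_{k,n-k}(\mathbb R)$. This space retracts onto a Stiefel manifold, which is simply connected because $n-k\ge2$. It is therefore of the form $G/H$ in Theorem 3, with $G$ the universal cover of $\mathrm{SL}_n(\mathbb R)$ and $\mathfrak h=\mathfrak s+\mathfrak u$. Apply Theorem 3 and the remark at the end of Section 4.

**Part (b).** The case $\mathcal A=\mathbb Z$ is contained in Theorem 1. Otherwise $\mathcal A$ is dense in ℝ, and $E=E(n,\mathcal A)$ is dense in $\mathrm{SL}_n(\mathbb R)$. We first show that $E\curvearrowright\mathbb R^n$ is cocycle superrigid, using two facts from [VV, Lemmas 4.5 and 4.6].

* The translation action of a countable dense subgroup of ℝ is not induced.
* Let $w$ be a cocycle with countable target for a free ergodic action. Let $R$ be a subgroup almost all of whose ergodic components are not induced. If $w(g,\cdot)$ is $R$-invariant for all $g\in R$, then it is $R$-invariant for all $g$ normalizing $R$.

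Let $w$ be a cocycle of $E\curvearrowright\mathbb R^n$. By (a), we may assume that it equals a homomorphism δ on $\mathrm{SL}_n(\mathbb Z)$.

For $\mathcal B\in\{\mathbb Z,\mathcal A\}$, let $R_k(\mathcal B)$ be the abelian group generated by the elementary matrices $e_{kj}(t)$ with $j\ne k$ and $t\in\mathcal B$. It acts by translating the coordinate $x_k$ by the elements of $\sum_{j\ne k}\mathcal Bx_j$. Since $n\ge3$, this subgroup of ℝ is dense for almost every $x$. So the ergodic components are the lines parallel to the $k$-th axis, and they are not induced.

Apply the second fact first to $R_k(\mathbb Z)$, which is centralized by $R_k(\mathcal A)$, and then to $R_k(\mathcal A)$. The matrix $e_{ij}(t)$ normalizes $R_k(\mathcal A)$ whenever $k\ne j$. Hence, for fixed $t\in\mathcal A$,
$$w(e_{ij}(t),x)=f_{ij}(x_j)$$
depends only on $x_j$.

For distinct $i,j,k$ and $h=e_{jk}(1)$, we have $e_{ij}(t)h=h\,e_{ij}(t)e_{ik}(t)$. The cocycle identity gives
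$$f_{ij}(x_j+x_k)\,\delta(h)=\delta(h)\,f_{ij}(x_j)\,f_{ik}(x_k).$$
The function $f_{ik}$ is constant on a set of positive measure. For almost all $v,v'$ in that set, $v-v'$ is a period of $f_{ij}$. The periods form a closed subgroup of ℝ of positive measure, so $f_{ij}$ is constant. Thus $w$ is a homomorphism.

We now apply Theorem 2 with $X'=S^{n-1}$ and $M'=\mathbb R^n\setminus\{0\}$. Take $\Gamma'=\{\pm1\}E$ and $\Pi=\{\pm1\}$. For the statement about spheres with $n$ odd, take instead $\Gamma'=E$ and $\Pi=\{1\}$.

The action on $M'$ is ergodic and not induced, since this already holds for $\mathrm{SL}_n(\mathbb Z)$. Cocycle superrigidity passes from $E$ to $\{\pm1\}E$ as in Section 6. The group $E$ is finitely generated, by the relations $[e_{ij}(t),e_{jk}(t')]=e_{ik}(tt')$. By density, $\Gamma'/\Pi$ has trivial centre, and any normal subgroup of $\Gamma'$ not contained in Π has closure containing $\mathrm{SL}_n(\mathbb R)$. Such a subgroup is ergodic on $M'$, so it has no fundamental domain there. Theorem 2 applies. ∎

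## References

Numbered statements in papers with an arXiv identifier refer to the arXiv versions.

[CFW] A. Connes, J. Feldman, B. Weiss, *An amenable equivalence relation is generated by a single transformation*, Ergodic Theory Dynam. Systems 1 (1981).

[CHH] M. Cowling, U. Haagerup, R. Howe, *Almost L² matrix coefficients*, J. Reine Angew. Math. 387 (1988).

[CMS] I. Chatterji, D. W. Morris, R. Shah, *Relative property (T) for nilpotent subgroups*, arXiv:1702.01801.

[DV] D. Drimbe, S. Vaes, *Superrigidity for dense subgroups of Lie groups and their actions on homogeneous spaces*, Math. Ann.; arXiv:2107.06159.

[Fo] G. B. Folland, *A Course in Abstract Harmonic Analysis*, CRC Press, 1995.

[Fu] A. Furman, *A survey of measured group theory*, arXiv:0901.0678.

[GIT] D. Gaboriau, A. Ioana, R. Tucker-Drob, *Cocycle superrigidity for translation actions of product groups*, arXiv:1603.07616.

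[Io] A. Ioana, *Strong ergodicity, property (T), and orbit equivalence rigidity for translation actions*, J. Reine Angew. Math. 733 (2017).

[KS] D. Kelmer, P. Sarnak, *Strong spectral gaps for compact quotients of products of PSL(2,ℝ)*, arXiv:0808.2368.

[Ma] G. A. Margulis, *Discrete Subgroups of Semisimple Lie Groups*, Springer, 1991.

[Po] S. Popa, *Cocycle and orbit equivalence superrigidity for malleable actions of w-rigid groups*, Invent. Math. 170 (2007).

[PV] S. Popa, S. Vaes, *Cocycle and orbit superrigidity for lattices in SL(n,ℝ) acting on homogeneous spaces*, in *Geometry, Rigidity, and Group Actions*, Univ. Chicago Press, 2011; arXiv:0810.3630.

[VV] S. Vaes, B. Verjans, *Orbit equivalence superrigidity for type III₀ actions*, Ergodic Theory Dynam. Systems; arXiv:2205.15457.

[Zi] R. J. Zimmer, *Ergodic Theory and Semisimple Groups*, Birkhäuser, 1984.
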